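\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Optimal MHD threshold exponents]{Optimal Sobolev Threshold Exponents for the 2D MHD Equations with Small Resistivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Couette flow in a constant magnetic field for the 2D magnetohydrodynamics (MHD) equations, when the resistivity $\kappa$ is at most the viscosity $\nu$. We prove Sobolev stability for perturbations of size $\nu^{\frac13}\min(1,\kappa\nu^{-7})^{\frac23}$. In particular, for $\nu^7\le\kappa\le\nu$ the admissible size does not depend on the resistivity. The exponent $\frac13$ is optimal for the estimate we prove. For fixed viscosity the exponent $\frac23$ is optimal as well: for every $\vartheta>0$, a chain of echoes drives perturbations of size $\kappa^{\frac23-\vartheta}$ in an arbitrarily high Sobolev norm to large size in $H^4$.
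\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The velocity $V$, the magnetic field $B$ and the pressure $\Pi$ of an incompressible conducting fluid in $\T\times\R$ satisfy the MHD equations
\begin{align}\label{MHD}
\begin{split}
\p_tV+V\cdot\nabla V+\nabla\Pi&=\nu\Delta V+B\cdot\nabla B,\\
\p_tB+V\cdot\nabla B&=\kappa\Delta B+B\cdot\nabla V,\\
\nabla\cdot V=\nabla\cdot B&=0.
\end{split}
\end{align}
We assume that viscosity and resistivity satisfy $0<\kappa\le\nu\le1$. We ask how large a perturbation of the steady state
\[
V_s=ye_1,\qquad B_s=\alpha e_1,\qquad\alpha\ne0,
\]
may be before it stops obeying the bounds of the linearized problem.

For the Navier--Stokes equations, Sobolev stability of Couette flow was proved for perturbations of size $\nu^{\frac12}$ in \cite{BVW} and of size $\nu^{\frac13}$ in \cite{MZ,WeiZ}. The obstacle to going further is the echo cascade known from the Euler equations \cite{BM,DM,DZ}.

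For the MHD equations the first threshold is due to Liss \cite{Liss}, in three dimensions. In two dimensions Dolce \cite{Dolce} treated $\kappa^3\lesssim\nu\le\kappa$. The study of $\kappa\le\nu$ was started by Knobel \cite{K24}. He found that the magnetic perturbation can be amplified by the factor
\[
L=\max(1,\nu\kappa^{-\frac13}),
\]
and for $\alpha>\frac12$ he proved stability, with Lipschitz constant $L$, for data of size $L^{-1}\nu^{\frac1{12}}\kappa^{\frac12}$. Wang and Zhang \cite{WZ} raised this size to $L^{-1}\kappa^{\frac12}$. For $\kappa\ge\nu^3$ and $\alpha\neq0$, Knobel \cite{K25} reached $\kappa^{\frac13}|\ln\kappa|^{-1-r}$ for every $r>0$. Wu, Yu and Zhu \cite{WYZ} removed the logarithm when $|\alpha|\ge(\nu+\kappa)/(3\sqrt{\nu\kappa})$, which for fixed $\alpha$ forces $\kappa\approx\nu$. We refer to \cite{WYZ} for further literature. For $\kappa=0$ and $\nu=1$, Dolce, Knobel and Zillinger \cite{DKZ} identified $\eps^{-\frac12}$ as the perturbative time scale for data of size $\eps$, and followed Gevrey solutions up to times of order $\eps^{-\frac23}$.

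We work in the frame of the Couette flow and set
\[
v(t,x,y)=V(t,x+ty,y)-V_s,\qquad b(t,x,y)=B(t,x+ty,y)-B_s,\qquad w=(v,b).
\]
With $\nabla_t=(\p_x,\p_y-t\p_x)$ and $\Delta_t=\nabla_t\cdot\nabla_t$, system \eqref{MHD} takes the form
\begin{align}\label{eq:vb}
\begin{split}
\p_tv+v^ye_1-2\p_x\Delta_t^{-1}\nabla_tv^y&=\nu\Delta_tv+\alpha\p_xb+b\cdot\nabla_tb-v\cdot\nabla_tv-\nabla_t\pi,\\
\p_tb-b^ye_1&=\kappa\Delta_tb+\alpha\p_xv+b\cdot\nabla_tv-v\cdot\nabla_tb,\\
\nabla_t\cdot v=\nabla_t\cdot b&=0.
\end{split}
\end{align}
The $x$-average of $f$ is denoted by $f_=$, and $f_{\ne}=f-f_=$. Our main result follows. Theorem \ref{thm:comp} adds decay estimates to it.

\begin{thm}\label{thm:main}
Let $\alpha\ne0$ and $N\ge8$. There is $c_0=c_0(\alpha,N)>0$ with the following property. If $0<\kappa\le\nu\le1$ and
\begin{align}\label{eq:small}
\|w_{in}\|_{H^N}\le\eps\le c_0\min\big(\nu^{\frac13},\ L^{-\frac14},\ \nu^{7-N}\kappa^{\frac23}\big),
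\end{align}
then the solution of \eqref{eq:vb} is global and
\begin{align}\label{eq:lip}
\|w(t)\|_{H^N}\lesssim\max\big(1,\nu\min(t,\kappa^{-\frac13})\big)\,\eps\le L\eps .
\end{align}
If in addition $\|v_{in,=}\|_{L^1}\le\eps$, then the entry $L^{-\frac14}$ can be omitted from \eqref{eq:small}.
\end{thm}

Already for $N=8$ the minimum in \eqref{eq:small} is at least $L^{-1}\kappa^{\frac13}$. For $N\ge12$ and fixed $\alpha$ the admissible sizes compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c}
regime & earlier results & Theorem \ref{thm:main}\\\hline
$\kappa\approx\nu$ & $\nu^{\frac13}$ for $|\alpha|$ large enough \cite{WYZ} & $\nu^{\frac13}$\\
$\nu^3\le\kappa\le\nu$ & $\kappa^{\frac13}|\ln\kappa|^{-1-r}$ \cite{K25} & $\nu^{\frac13}$\\
$\nu^7\le\kappa\le\nu^3$ & $\nu^{-1}\kappa^{\frac56}$ \cite{WZ} & $\nu^{\frac13}$\\
$\kappa\le\nu^7$ & $\nu^{-1}\kappa^{\frac56}$ \cite{WZ} & at least $\nu^{-\frac{13}3}\kappa^{\frac23}$
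\end{tabular}
\end{center}
The next two theorems show that the exponents $\frac23$ and $\frac13$ cannot be lowered.

\begin{thm}\label{thm:echo}
Fix $\alpha\ne0$, $\nu\in(0,1]$, $N\ge4$ and $\vartheta>0$. For every sufficiently small $\kappa$ there are smooth initial data and a time $T\le\kappa^{-\frac13}$ such that the solution of \eqref{eq:vb} satisfies
\[
\|w_{in}\|_{H^N}\le\kappa^{\frac23-\vartheta},\qquad\|b(T)\|_{H^4}\ge\kappa^{-\frac17}.
\]
\end{thm}

\begin{thm}\label{thm:drift}
Let $\alpha\ne0$ and $N\ge8$. There are $c>0$ and $w_0\in H^\infty$, with compactly supported $x$-average, such that the following holds. If $\Lambda\ge c^{-1}$, $0<\kappa\le\nu\le\nu_0(\Lambda)$ and $\eps=\Lambda\nu^{\frac13}$, then the solution of \eqref{eq:vb} with data $\eps w_0$ satisfies
\[
\sup_{t\le\nu^{-1/3}}\|w(t)\|_{H^N}\ge c\Lambda^N\eps .
\]
\end{thm}

The proofs rest on the following ideas.
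\begin{itemize}
\item Alfv\'en waves pass the viscous damping on to the magnetic field. Low frequencies of $w_{\ne}$ therefore decay on the time scale $\nu^{-\frac13}$, however small $\kappa$ is. We encode this by replacing $\jb{k,\xi}$ in the Sobolev weight by $1+\max(|\xi|,\theta(t)|k|)$, where $\theta$ grows from $1$ to about $\nu^{-1}$.
\item Up to times of order $\nu^{-1}$ we control echoes by a multiplier which sums over neighboring resonances, as in \cite{K25,WYZ} (see also \cite{WeiZ,DKZ}). We also add a cubic correction to the energy. Such a correction, based on the Alfv\'en oscillation, was introduced for this problem in \cite{WYZ}. We apply it to one part of the reaction term only. It gains a factor $|k|^{-1}$, which lets us use a multiplier of the form $1+O(\jb{k}^{-1})$. The transport commutator of this multiplier is bounded without any resistivity.
\item At later times the magnetic field grows linearly, and one echo has strength $\eps t^2$, in agreement with the time scale in \cite{DKZ}. Since the growth stops at $t\approx\kappa^{-\frac13}$, this gives the exponent $\frac23$.
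\item For Theorem \ref{thm:echo} we linearize around a low-frequency wave, following the approach to echo chains in \cite{DZ,KZ}. In a norm that is analytic in $x$, causality allows us to invert the resonant part of the linearization explicitly. The full nonlinear solution then follows from a contraction argument.
\end{itemize}
We add some comments on the scope of the results.
\begin{itemize}
\item Under the $L^1$ condition, the size $\nu^{\frac13}$ is admissible in every polynomial regime $\nu^a\le\kappa\le\nu$, provided that $N\ge7+\frac23a$ and $N\ge8$. The entry $L^{-\frac14}$ comes only from the slow decay of long waves in $v_=$.
\item For fixed $\nu$, data of size $c\kappa^{\frac23}$ remain of size $O(\kappa^{\frac13})$, whereas data of size $\kappa^{\frac23-\vartheta}$ can become large. This determines the threshold exponent of the non-resistive limit. The lack of a nonlinear instability result in Sobolev spaces was pointed out in \cite{K24}.
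\item Theorem \ref{thm:drift} shows that \eqref{eq:lip} fails for $\eps\gg\nu^{\frac13}$. The cause is transport by $v_=$, so the theorem makes no statement about coordinates adapted to the perturbed mean flow.
\item We do not prove that the entry $L^{-\frac14}$ or the prefactor $\nu^{7-N}$ is optimal. We also need more regularity than \cite{K24}, where $N\ge5$.
\end{itemize}
Section \ref{sec:lin} treats the linearized system. Theorem \ref{thm:main} is proved in Section \ref{sec:nl}, and Theorems \ref{thm:echo} and \ref{thm:drift} in Section \ref{sec:inst}. Appendix \ref{app} contains the estimates on the weights.

\subsection*{Notations and Conventions}
Except where stated, implicit constants depend only on $\alpha$ and $N$. We write $\jb{a}=(1+|a|^2)^{\frac12}$, and $a^x,a^y$ for the components of a vector. Frequencies are $\zeta=(k,\xi)\in\Z\times\R$. The measure $d\zeta$ is normalized so that Plancherel's identity and the convolution formula hold without constants. We omit hats, and $\|\cdot\|$ is the $L^2$ norm. We set $\zeta^t=(k,\xi-kt)$ and $\lambda=|\zeta^t|$. For $k\ne0$ let
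\[
s=t-\frac\xi k,\qquad\mu=\frac{\dot\lambda}\lambda=\frac s{\jb s^2},\qquad\sigma=\frac{|k|}\lambda=\frac1{\jb s},\qquad\tilde q=\frac{|k|}{\lambda^2}=\frac1{|k|\jb s^2},
\]
and for $k=0$ let $\mu=\sigma=\tilde q=0$. We often use that
\begin{align}\label{eq:elem}
\jb t\sigma\lesssim\jb\zeta,\qquad\lambda\lesssim\jb t\jb\zeta,\qquad|a^y(\zeta)|=\sigma|a(\zeta)|\quad\text{if }\nabla_t\cdot a=0.
\end{align}
System \eqref{eq:vb} is uniformly parabolic on bounded time intervals. By the standard local theory it has a unique solution in $C_tH^N\cap L^2_tH^{N+1}$, which continues as long as $\|w\|_{L^\infty}$ is bounded.

\subsection*{The adapted unknowns}
Write $v=\nabla_t^\perp\psi$ and $b=\nabla_t^\perp\phi$, where $a^\perp=(-a^y,a^x)$. As in \cite{Dolce,K24} we use $p=(p^v,p^b)=(\lambda\psi,\lambda\phi)$, so that $|p^v|=|v|$ and $|p^b|=|b|$ at each frequency. We also use the Els\"asser fields $Z^\pm=v\pm b$ and their amplitudes $z^\pm=p^v\pm p^b$. They are related by $Z^\pm=i\lambda^{-1}(\zeta^t)^\perp z^\pm$.

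\section{Linear Stability}\label{sec:lin}

The linearization of \eqref{eq:vb} is
\begin{align}\label{eq:plin}
\begin{split}
\p_tp^v&=-(\mu+\nu\lambda^2)p^v+i\alpha kp^b,\\
\p_tp^b&=(\mu-\kappa\lambda^2)p^b+i\alpha kp^v.
\end{split}
\end{align}
While $\nu\lambda^2\lesssim|k|$, the solution oscillates and one expects both components to be damped at the rate $\nu\lambda^2$. For larger $\lambda$ the system is overdamped, and $p^b$ is damped at the rate $\nu^{-1}\sigma^2$. This rate beats the stretching $\mu$ until $s\approx\nu^{-1}$. We retain only as much damping as we need. Set
\begin{gather*}
\delta=\min\big(\tfrac18,\tfrac{\alpha^2}{80}\big),\qquad T_\nu=\delta\nu^{-1},\qquad K=24N\delta^{-1},\\
\gamma=\min(\nu\lambda^2,\ \nu^{-1}\sigma^2,\ K\sigma),\qquad\mathfrak d=\nu\lambda^2|p^v|^2+\kappa\lambda^2|p^b|^2.
\end{gather*}

\begin{prop}\label{pro:lin}
For $k\ne0$ there is a real function $\beta(t,\zeta)$ with
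\begin{align}\label{eq:beta}
|\beta|\lesssim\min(\sigma,\nu^{-1}\sigma^2)\lesssim\nu^{-\frac13}(\gamma+\tilde q)
\end{align}
such that $Q=|p|^2-\frac{2\beta}{\alpha k}\operatorname{Im}(p^v\overline{p^b})$ satisfies $\frac12|p|^2\le Q\le\frac32|p|^2$. Along solutions of \eqref{eq:plin},
\begin{align}\label{eq:Q}
\tfrac12\dot Q+\tfrac14\mathfrak d+\tfrac\delta4\gamma Q\le(\mu\one_{s\ge T_\nu}+C_1\tilde q)Q,
\end{align}
where $C_1=C_1(\alpha,N)$. In particular, $|p(t)|\lesssim|p(\tau)|$ for $0\le\tau\le t\le\nu^{-1}$.
\end{prop}

\begin{proof}
Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\chi_\nu=\chi(s/T_\nu)$, $R=\max(\delta^{-1},2(1+K)/|\alpha|)$ and
\[
\beta=(1-\chi(\lambda/R))(\chi_\nu\mu+\delta\gamma).
\]
Then $|\beta|\le(1+K)\sigma\one_{\lambda\ge R}\le\frac12|\alpha k|$, which gives the bounds on $Q$. Moreover $|\dot\beta|\lesssim\sigma^2=|k|\tilde q$. The first inequality in \eqref{eq:beta} holds because $|s|\le2T_\nu$ on the support of $\chi_\nu$. The second is immediate unless $\gamma=\nu\lambda^2$. In that case it follows from
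\[
\gamma+\tilde q\ge\gamma^{\frac13}\tilde q^{\frac23}=\nu^{\frac13}\sigma^{\frac23}.
\]

For $J=\operatorname{Im}(p^v\overline{p^b})$ we have $\dot J=-(\nu+\kappa)\lambda^2J+\alpha k(|p^b|^2-|p^v|^2)$. Hence
\[
\tfrac12\dot Q=-\mathfrak d+(\mu-\beta)(|p^b|^2-|p^v|^2)+\frac{\beta(\nu+\kappa)\lambda^2-\dot\beta}{\alpha k}J.
\]
If $\lambda\le2R$, all coefficients are bounded and $\tilde q\gtrsim1$, so \eqref{eq:Q} holds. Let $\lambda\ge2R$. Then
\[
\mu-\beta=(1-\chi_\nu)\mu-\delta\gamma,\qquad|\mu-\beta|\le\tfrac\nu\delta+\delta\nu\lambda^2\le\tfrac14\nu\lambda^2.
\]
Comparing with each of the three entries of $\gamma$ shows $\chi_\nu^2\nu s^2\sigma^2\le4\delta^2\gamma$. Thus $\beta^2\nu\jb s^2\le10\delta^2\gamma$, and
\[
\Big|\frac{\beta(\nu+\kappa)\lambda^2}{\alpha k}J\Big|\le\tfrac14\nu\lambda^2|p^v|^2+\frac{4\beta^2\nu\jb s^2}{\alpha^2}|p^b|^2\le\tfrac14\nu\lambda^2|p^v|^2+\tfrac\delta2\gamma|p^b|^2.
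\]
It follows that
\[
\tfrac12\dot Q+\tfrac14\mathfrak d+\tfrac\delta2\gamma|p|^2\le\mu\one_{s\ge T_\nu}|p^b|^2+C\tilde q|p|^2.
\]
Since $|p^b|^2\le(1+C\lambda^{-1})Q$ and $|\mu|\lambda^{-1}\le\tilde q$, we obtain \eqref{eq:Q}. The last claim follows from $\mu\one_{s\ge T_\nu}\le\nu/\delta$ and $\int\tilde q\,dt\le\pi$.
\end{proof}

\section{Sobolev Stability for the Nonlinear System}\label{sec:nl}

Let $T_\kappa=\kappa^{-\frac13}$ and
\[
\theta(t)=\max\big(1,\tfrac14\nu^{\frac12}\min(t,T_\nu)^{\frac32}\big),\qquad\Theta(t)=\exp\big(\tfrac1{20}(\kappa^{\frac13}t-1)_+\big).
\]
Then $\theta\lesssim\nu^{-1}$ at all times, and
\begin{align}\label{eq:theta}
\jb t\lesssim\nu^{-\frac13}\theta\ \text{ for }t\le T_\nu,\qquad\int_0^{T_\nu}\frac{dt}\theta\lesssim\nu^{-\frac13},\qquad\theta\approx\nu^{-1}\ \text{ for }t\ge T_\nu.
\end{align}
Theorem \ref{thm:main} is contained in the following statement.

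\begin{thm}\label{thm:comp}
Under either set of assumptions of Theorem \ref{thm:main}, the solution is global. For $0\le j\le N$ it satisfies
\begin{gather*}
\|w_=(t)\|_{H^N}\lesssim\eps,\qquad\|w_{\ne}(t)\|_{H^{N-j}}\lesssim\max(1,\nu\min(t,T_\kappa))\,\theta(t)^{-j}e^{-\frac1{20}\kappa^{1/3}t}\eps,\\
\nu^{\frac12}\|\nabla_tv\|_{L^2H^N}+\kappa^{\frac12}\|\nabla_tb\|_{L^2H^N}\lesssim L\eps.
\end{gather*}
\end{thm}

We use the Fourier weight
\[
A=\varrho^N\,m\,\ell^{-1}\,\Theta^{\one_{k\ne0}},
\]
where
\begin{align*}
\varrho&=1+\max(|\xi|,\theta|k|),\\
\ell&=\max\big(1,T_\nu^{-1}\min(s,\,t,\,3(\kappa k^2)^{-\frac13})\big)\ \text{ if }k\ne0,\qquad\ell=1\ \text{ if }k=0,\\
m&=\exp\Big(-(C_1+2)\int_0^tq\,d\tau\Big),\\
q&=\sum_{j\ne0}\frac1{\jb{|k|-|j|}^4\,|j|\,\jb{t-\xi/j}^2}+\one_{k\ne0}\sum_\pm\frac{\kappa^{\frac13}}{1+\kappa^{\frac23}(\xi\pm kt)^2}.
\end{align*}
The factor $\ell^{-1}$ compensates the linear growth. It is a variant of the weight $M_L$ of \cite{K24}, which goes back to \cite{Liss}. All weights are even in $\zeta$. The function $\varrho$ is subadditive, $\varrho\gtrsim\jb\zeta$, and $\varrho\ge1+\theta$ if $k\ne0$. We have $\ell=1$ for $t\le T_\nu$. Since $T_\nu\gtrsim1$, we also have for $k\neq0$
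\begin{align}\label{eq:ell}
\ell\lesssim\min\big(\jb s,\ \jb t,\ 1+T_\kappa|k|^{-\frac23}\big).
\end{align}
We write $d=\gamma+q$. The remaining properties of the weights, including $m\approx1$, are in Lemma \ref{lem:w}.

With $Q=|p|^2$ for $k=0$, define
\[
E=\int A^2Q\,d\zeta\approx\|Aw\|^2,\qquad D=\int A^2(\mathfrak d+d|p|^2)\,d\zeta.
\]
Since $\kappa\le\nu$, Lemma \ref{lem:w}(i) gives
\begin{align}\label{eq:D}
\nu^{\frac12}\|\lambda Av\|+\kappa^{\frac12}\|\lambda Aw\|+\|d^{\frac12}Aw\|+\kappa^{\frac16}\|Aw_{\ne}\|\lesssim D^{\frac12}.
\end{align}
Trilinear integrals are taken over $\zeta_1+\zeta_2+\zeta_3=0$, and a subscript $i\in\{1,2,3\}$ on a function means evaluation at $\zeta_i$. The nonlinearity contributes two terms to $\frac12\dot E$. The part $|p|^2$ of $Q$ gives
\begin{align}\label{eq:NL}
\begin{split}
NL&=-\frac12\sum_\pm\int A_1^2\,(i\zeta_3^t\cdot Z_2^\mp)(Z_1^\pm\cdot Z_3^\pm)\\
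&=\int A_1^2\big[(i\zeta_3^t\cdot b_2)(v_1\cdot b_3+b_1\cdot v_3)-(i\zeta_3^t\cdot v_2)(v_1\cdot v_3+b_1\cdot b_3)\big].
\end{split}
\end{align}
The mixed part of $Q$ gives a term $ONL$ with
\begin{align}\label{eq:ONL}
|ONL|\lesssim\int_{k_1\ne0}A_1^2\frac{|\beta_1|}{|k_1|}\,|\zeta_3^t\cdot w_2|\,|w_1||w_3|,
\end{align}
where $\zeta^t_3\cdot w_2=(\zeta_3^t\cdot v_2,\zeta_3^t\cdot b_2)$. Incompressibility gives $\zeta_3^t\cdot w_2=-\zeta_1^t\cdot w_2$. Hence, on any set that is invariant under $\zeta_1\leftrightarrow\zeta_3$, we may replace $A_1^2$ in \eqref{eq:NL} by $\frac12(A_1^2-A_3^2)$. We call this \emph{symmetrizing}. Finally, let
\[
g(t)=\int|\xi|\jb\xi^3|v_=(t,\xi)|\,d\xi .
\]

\begin{prop}[Control of errors]\label{pro:err}
There are $c>0$ and a function $h(t)\ge0$ with $\int_0^\infty h\,dt\lesssim1$ such that
\begin{align}\label{eq:e1}
\tfrac12\dot E+cD\le hE+NL+ONL.
\end{align}
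Assume that $E\le\nu^{\frac23}$. For $t\le T_\nu$ there is a cubic functional $\cC$ with
\begin{align}\label{eq:e2}
|\cC|\lesssim\nu^{-\frac13}E^{\frac32},\qquad|NL+ONL+\dot\cC|\lesssim\theta^{-1}E^{\frac32}+\nu^{-\frac13}E^{\frac12}D.
\end{align}
For $t\ge T_\nu$ we have
\begin{align}\label{eq:e3}
|NL+ONL|\lesssim\nu g\|Aw_{\ne}\|^2+\big(\nu^{-\frac13}+\nu^{N-7}\kappa^{-\frac23}\big)E^{\frac12}D.
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Let $\eps_1=c_1\min(\nu^{\frac13},\nu^{7-N}\kappa^{\frac23})$, where $c_0\ll c_1\ll1$. Since $E(0)\lesssim\eps^2$, there is a maximal interval $[0,T^*)$ on which the solution exists and $E\le\eps_1^2$.

We first estimate $g$. The mean flow solves
\[
\p_tv_=^x=\nu\p_y^2v^x_=+\p_yF,\qquad F=(b_{\ne}^xb_{\ne}^y-v_{\ne}^xv_{\ne}^y)_=.
\]
Thus $g\le g_{lin}+g_{nl}$, where the two terms come from the data and from the Duhamel integral. By \eqref{eq:ell} we have $\sigma\ell\lesssim1$, so \eqref{eq:elem} gives
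\[
\|\jb\xi^3F\|_{L^1_\xi}\lesssim\|\jb\zeta^3w_{\ne}\|_{L^1_\zeta}\|\jb\zeta^3\sigma w\|_{L^1_\zeta}\lesssim\|\ell\|_{L^\infty_\zeta}\,\theta^{10-2N}\Theta^{-2}E.
\]
Using $\int_0^\infty\nu\xi^2e^{-\nu\xi^2t}dt=1$ and \eqref{eq:theta}, we get
\[
\nu\int_0^{T^*}g_{nl}\,dt\lesssim(\nu^{-\frac13}+\nu^{2N-10}T_\kappa^2)\eps_1^2\lesssim1.
\]
For the linear part,
\[
\nu\int_0^{T_\kappa}g_{lin}\,dt\le\int\min(|\xi|^{-1},L|\xi|)\jb\xi^3|v_{in,=}|\,d\xi.
\]
By the Cauchy--Schwarz inequality this is $O(L^{\frac14}\eps)=O(c_0)$. Under the $L^1$ assumption it is $O((1+\ln L)\eps)$. This is again $O(c_0)$, because a geometric mean of the other two entries of \eqref{eq:small} gives $\eps\le c_0\kappa^{2/(9N-60)}$. As $g_{lin}$ is decreasing, we also have $\nu g_{lin}\lesssim c_0\kappa^{\frac13}$ for $t\ge T_\kappa$. At those times \eqref{eq:D} gives $\nu g_{lin}\|Aw_{\ne}\|^2\lesssim c_0D$.

Let $\tilde E=\frac12E+\one_{t\le T_\nu}\cC$. For small $c_1$ and $c_0$, Proposition \ref{pro:err} and \eqref{eq:theta} show that $\tilde E\approx E$ and that, on both sides of $T_\nu$,
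\[
\p_t\tilde E+\tfrac c2D\le\tilde h\tilde E,\qquad\int_0^{T^*}\tilde h\,dt\lesssim1.
\]
Gronwall's lemma yields $E(t)+\int_0^tD\,d\tau\le C\eps^2$, with $C$ independent of $c_0$ and $c_1$. For $c_0\ll c_1$ this improves the bound $E\le\eps_1^2$, so $T^*=\infty$. The stated estimates follow from the definition of $A$.
\end{proof}

It remains to prove Proposition \ref{pro:err}. Triples with $k_1=k_2=k_3=0$ do not contribute, and we discard them. We split the other triples into
\[
\Sigma_==\{k_2=0,\ \varrho_2\le\min(\varrho_1,\varrho_3)\}\cup\{k_3=0,\ \varrho_3\le\min(\varrho_1,\varrho_2)\}
\]
and its complement $\Sigma$. Put $r=\min(\varrho_2,\varrho_3)$. If $k_i=0$ for some $i\in\{2,3\}$ on $\Sigma$, then $|\xi_i|>\theta$. Therefore
\begin{align}\label{eq:Sigma}
r\ge\theta\quad\text{and}\quad\lambda_2,\lambda_3\ge1\qquad\text{on }\Sigma.
\end{align}
For all triples, the subadditivity of $\varrho$ and Young's inequality give
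\begin{gather}
A_1\lesssim A_2A_3\,r^{-N}\ell_2\ell_3\,\Theta^{-\one_{k_2k_3\ne0}},\label{eq:prod}\\
\int r^{-2}|F_1G_2H_3|\lesssim\|F\|\|G\|\|H\|.\label{eq:young}
\end{gather}

\subsection{Linear estimates}
We add the logarithmic derivative of $A$ to \eqref{eq:Q}. Let $k\ne0$. The definition of $\ell$ gives
\[
\mu\one_{s\ge T_\nu}\le\frac{\dot\ell}\ell+T_\nu^{-1}\one_{t\le T_\nu}+\frac{\kappa\lambda^2}{27}.
\]
Indeed, if $t>T_\nu$ and $T_\nu< s<3(\kappa k^2)^{-\frac13}$, then $\dot\ell/\ell=1/\min(s,t)\ge\mu$. The other two terms cover $t\le T_\nu$ and $s\ge3(\kappa k^2)^{-\frac13}$. By Lemma \ref{lem:w}(i), $\dot\Theta/\Theta\le\frac1{20}(q+\kappa\lambda^2)$. We have $(\frac1{27}+\frac1{20})\kappa\lambda^2Q\le\frac16\mathfrak d$, and the terms with $q$ and $\tilde q$ are absorbed by $\dot m/m=-(C_1+2)q$.

The derivative $\dot\varrho$ vanishes unless $\nu^{-\frac13}\le t\le T_\nu$ and $|\xi|\le\theta|k|\le\frac t4|k|$. There $\frac34t\le s\le\frac54t$, and so
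\[
N\frac{\dot\varrho}\varrho\le\frac{3N}{2t}=\frac\delta8\,\frac K{2t},\qquad\gamma\ge\min\Big(\frac{\nu t^2}2,\frac1{4\nu t^2},\frac K{2t}\Big).
\]
Hence $N\dot\varrho/\varrho\le\frac\delta8\gamma$ for $(K/\nu)^{\frac13}\le t\le(2K\nu)^{-1}$. The integral of $t^{-1}$ over the rest of $[\nu^{-\frac13},T_\nu]$ is bounded, and we include this part in $h$. For $k=0$, the linear flow satisfies $\frac12\dot Q=-\mathfrak d$, and $\dot A/A=-(C_1+2)q$. This proves \eqref{eq:e1}.

\subsection{Nonlinear terms with a low-frequency $x$-average}\label{sec:av}
On $\Sigma_=$ let $(0,\eta)$ be the frequency of the average, and let $j\in\{2,3\}$ be the index of the other input. Then $\zeta_1$ and $-\zeta_j$ differ by $(0,\eta)$, and $\varrho_1\approx\varrho_j$. By Lemma \ref{lem:w}(iii), $A_1/A_j+A_j/A_1\lesssim\jb\eta$.

If $k_2=0$, we symmetrize and use $|\zeta_3^t\cdot w_2|=|k_1||w_2|$ together with
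\[
|A_1^2-A_3^2|\lesssim A_1A_3\jb\eta\,|\ln A_1-\ln A_3|.
\]
If $k_3=0$, we use $|\zeta_3^t\cdot w_2|=|\eta|\sigma_2|w_2|$. In both cases Lemma \ref{lem:w}(iii) and (iv) bound the coefficient of the three fields in $NL$ by a multiple of
\[
A_1A_j\,|\eta|\jb\eta^3\big(\theta^{-1}+\nu^{-\frac13}\sqrt{d_1d_j}\big).
\]
By \eqref{eq:beta}, the coefficient in \eqref{eq:ONL} is $O(A_1A_j\jb\eta^3\nu^{-\frac13}\sqrt{d_1d_j})$. Since $\|\jb\eta^5w_=\|_{L^1_\eta}\lesssim E^{\frac12}$, the terms containing $d$ contribute $O(\nu^{-\frac13}E^{\frac12}D)$.

The term with $\theta^{-1}$ contributes $O(\theta^{-1}E^{\frac32})$, which suffices for $t\le T_\nu$. For $t\ge T_\nu$ we have $\theta^{-1}\approx\nu$. If the average is $v_=$, the contribution is $O(\nu g\|Aw_{\ne}\|^2)$. If it is $b_=$, then by \eqref{eq:NL} the other two fields are one $v$ and one $b$. As $\lambda_1/\lambda_j+\lambda_j/\lambda_1\lesssim\jb\eta$ and $\lambda^{-2}\le q$ for $k\ne0$, the contribution is at most
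\[
C\nu E^{\frac12}\|\lambda Av\|\,\|\lambda^{-1}Ab_{\ne}\|\lesssim E^{\frac12}D.
\]
So the integrals over $\Sigma_=$ obey the bounds in \eqref{eq:e2} and \eqref{eq:e3}.

\subsection{The remaining terms for $t\le T_\nu$}
Here $\ell=1$. We call an integrand on $\Sigma$ \emph{harmless} if it is bounded by $Cr^{2-N}\prod_iA_i|w_i|$. By \eqref{eq:Sigma} and \eqref{eq:young}, it then contributes $O(\theta^{-1}E^{\frac32})$. The integrand of $ONL$ is harmless, since $|\beta_1|/|k_1|\lesssim\lambda_1^{-1}$ and $|\zeta_3^t\cdot w_2|\le\lambda_1|w_2|$. For $NL$ we introduce two subsets of $\Sigma$,
\[
\Sigma_T=\{k_2\ne0,\ 2\varrho_2\le\min(\varrho_1,\varrho_3)\},\qquad\Sigma_R=\{k_2k_3\ne0,\ |\zeta_3|\le|\zeta_2|\}.
\]
They may overlap. The set $\Sigma_R$ does not depend on time.

\textbf{Transport term.} On $\Sigma_T$ we have $r=\varrho_2$ and $\varrho_1\approx\varrho_3$. Let $n=\jb k+|\xi|/\jb t$. Then $n_3\lesssim\varrho_3$ and $n_3\lesssim rn_1$, and \eqref{eq:elem} gives
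\[
|\zeta_3^t\cdot w_2|\le(|k_3|+\sigma_2|\xi_3-k_3t|)|w_2|\lesssim rn_3|w_2|.
\]
If $t\le T_\kappa$ or $k_1k_3\ne0$, then $A_1$ and $A_3$ carry the same exponential factor. Lemma \ref{lem:w}(i) gives $|m-1|\lesssim n^{-1}$, so that
\[
|A_1^2-A_3^2|\lesssim A_1A_3\Big(\frac r{\varrho_3}+\frac1{n_1}+\frac1{n_3}\Big)\lesssim A_1A_3\frac r{n_3}.
\]
The symmetrized integrand is therefore harmless.

Otherwise $t>T_\kappa$ and $k_j=0$ for one $j\in\{1,3\}$. Then $|\zeta_3^t\cdot w_2|=\sigma_2\lambda_j|w_2|\lesssim rt^{-1}\lambda_j|w_2|$. By \eqref{eq:D} and \eqref{eq:theta}, this part contributes at most
\[
\frac C{t\theta}\|\lambda Aw\|\|Aw_{\ne}\|E^{\frac12}\lesssim\frac{T_\kappa^2}{t\theta}E^{\frac12}D\lesssim\nu^{-\frac13}E^{\frac12}D.
\]

\textbf{Reaction term.} On $\Sigma\setminus\Sigma_T$ we have $\min(\varrho_1,\varrho_3)<2\varrho_2$, and hence $\varrho_3\lesssim r$. We split
\[
i\zeta_3^t\cdot Z_2^\mp=i\zeta_3\cdot Z_2^\mp+\frac{tk_2k_3}{\lambda_2}z_2^\mp.
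\]
The first summand gives a harmless integrand on $\Sigma\setminus\Sigma_T$. The second vanishes if $k_2k_3=0$, and by \eqref{eq:elem} its coefficient is $O(\jb{\zeta_2}\jb{\zeta_3})$. It is therefore harmless on $\Sigma\setminus(\Sigma_T\cup\Sigma_R)$ and on $\Sigma_T\cap\Sigma_R$. Up to harmless terms, the integral over $\Sigma\setminus\Sigma_T$ thus equals
\[
\cR=-\frac12\sum_\pm\int_{\Sigma_R}A_1^2\frac{tk_2k_3}{\lambda_2}\,z_2^\mp\,Z_1^\pm\cdot Z_3^\pm.
\]

\textbf{The cubic correction.} By \eqref{eq:vb} and \eqref{eq:elem},
\begin{align}\label{eq:Z}
\p_tZ^\pm=\pm i\alpha kZ^\pm+O(\sigma|w|)+O(\nu^{\frac12}\lambda\mathfrak d^{\frac12})+O(\mathcal N),\qquad\mathcal N=|k|\,|w|*|w|+\lambda\,|w^y|*|w|.
\end{align}
Here the nonlinearity was written in divergence form. By \eqref{eq:plin}, $z^\pm$ satisfies an equation of the same form. Define
\[
\cC=\sum_\pm\frac{\pm i}{4\alpha}\int_{\Sigma_R}A_1^2\frac{tk_3}{\lambda_2}\,z_2^\mp\,Z_1^\pm\cdot Z_3^\pm ,
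\]
which is real because $w$ is. In $\dot\cC$, the first term of \eqref{eq:Z} produces the factor $\pm i\alpha(k_1-k_2+k_3)=\mp2i\alpha k_2$. Its contribution is exactly $-\cR$.

On $\Sigma_R$ we have $\jb{\zeta_3}\lesssim r$. Consequently, for $i=1,2,3$,
\begin{align}\label{eq:SR}
A_1^2\frac{t|k_3|}{\lambda_2}\lesssim A_1A_2A_3\frac{t\,r^{1-N}}{\lambda_2},\qquad\jb t\lesssim\nu^{-\frac13}r,\qquad\jb{k_i}\lesssim r|k_2|,\qquad\lambda_i\lesssim\lambda_2+\jb tr.
\end{align}
This gives $|\cC|\lesssim\nu^{-\frac13}E^{\frac32}$. We sort the other terms of $\dot\cC$ into four groups.

(a) The derivative falls on $t$, $\varrho_1$ or $\Theta$, or it produces $\sigma_3$. These terms are harmless, because $t\dot\varrho/\varrho\lesssim1$, $t\kappa^{\frac13}\lesssim r$ and $t\sigma_3\lesssim r$.

(b) The derivative falls on $m_1$ or $\lambda_2$, or it produces $\sigma_1$ or $\sigma_2$. We use $\sigma^2=|k|\tilde q$, $\lambda_2^{-2}=\tilde q_2/|k_2|$ and Lemma \ref{lem:w}(i), (ii) to obtain
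\[
\frac{q_1+\sigma_1+\sigma_2}{\lambda_2}\lesssim\sqrt{q_1q_2}+r^{\frac12}\sqrt{\tilde q_1\tilde q_2}+\tilde q_2\lesssim r^3\sqrt{q_1q_2}.
\]
Since $tr^{4-N}\lesssim\nu^{-\frac13}r^{-2}$, the contribution is $O(\nu^{-\frac13}E^{\frac12}D)$.

(c) The derivative produces the dissipative term at $\zeta_i$. By \eqref{eq:SR},
\[
tr^{1-N}\nu^{\frac12}\lambda_i/\lambda_2\lesssim\nu^{-\frac16}r^{4-N}.
\]
The contribution is at most $C\nu^{-\frac16}\theta^{-1}ED^{\frac12}\lesssim\theta^{-1}E^{\frac32}+\nu^{-\frac13}E^{\frac12}D$.

(d) The derivative produces $\mathcal N_i$. Let $H=A(|w|*|w|)$ and $H'=\jb k^{-\frac12}A(|w^y|*|w|)$. We claim that
\[
\|H\|\lesssim E,\qquad\|H'\|\lesssim\jb t^{-1}E+E^{\frac12}D^{\frac12}.
\]
The first bound follows from \eqref{eq:prod} and \eqref{eq:young}. For the second, let $\zeta'$ be the frequency of $w^y$ and $\zeta''=\zeta-\zeta'$. If $\varrho(\zeta')\le\varrho(\zeta'')$, we use $\sigma(\zeta')\lesssim\varrho(\zeta')/\jb t$. Otherwise we use $\sigma(\zeta')^2\lesssim\jb k\varrho(\zeta'')q(\zeta')$. In both cases \eqref{eq:prod} and \eqref{eq:young} give the claim.

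By \eqref{eq:SR},
\[
\frac{A_2\mathcal N_2}{\lambda_2}\lesssim H_2,\qquad\frac{A_i\mathcal N_i}{\lambda_2}\lesssim rH_i+\jb tr^{\frac32}q_2^{\frac12}H_i'\quad(i=1,3).
\]
Since $N\ge8$, the contribution is bounded by a multiple of
\[
\nu^{-\frac13}\theta^{-1}E^2+\jb t^2\theta^{-3}E^{\frac12}D^{\frac12}\|H'\|\lesssim\nu^{-\frac13}\theta^{-1}\big(E^2+E^{\frac32}D^{\frac12}\big)+\nu^{-\frac23}ED.
\]
For $E\le\nu^{\frac23}$ this is $O(\theta^{-1}E^{\frac32}+\nu^{-\frac13}E^{\frac12}D)$. Together with Subsection \ref{sec:av}, this proves \eqref{eq:e2}.

\subsection{The remaining terms for $t\ge T_\nu$}
Now $r\gtrsim\nu^{-1}$ on $\Sigma$, so $r^{4-N}\lesssim\nu^{N-6}r^{-2}$. We can therefore afford to lose the factor $r^4\nu^{-1}T_\kappa^2$. No commutator is needed.

\textbf{Terms of $NL$ containing $v_1$, and $ONL$.} We use
\[
|\zeta_3^t\cdot w_2|=|\zeta_1^t\cdot w_2|\le\lambda_1(\sigma_1+\sigma_2)|w_2|.
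\]
Let $G=\lambda A|v|+\one_{k\ne0}|\beta|\jb sA|w|$. By \eqref{eq:beta} we have $\beta^2\jb s^2\lesssim\nu^{-1}|\beta|\lesssim\nu^{-\frac43}d$, and so $\|G\|\lesssim\nu^{-\frac23}D^{\frac12}$. By \eqref{eq:prod}, the terms in question are bounded by a multiple of
\[
\int_\Sigma r^{-N}(\sigma_1+\sigma_2)\ell_2\ell_3\ G_1\,|Aw|_2\,|Aw|_3.
\]
By \eqref{eq:ell}, $\sigma_2\ell_2\ell_3\lesssim T_\kappa$. The same bound holds for $\sigma_1\ell_2\ell_3$ if $k_2k_3=0$. If $k_2k_3\ne0$, let $j\in\{2,3\}$ be an index with the larger value of $\varrho$. Then $\jb{\zeta_1+\zeta_j}\lesssim r$, and \eqref{eq:ell} and Lemma \ref{lem:w}(ii) give
\[
\sigma_1\ell_2\ell_3\lesssim T_\kappa+T_\kappa^2\,|k_1|^{\frac12}|k_j|^{-\frac23}\tilde q_1^{\frac12}\lesssim T_\kappa+T_\kappa^2r^{\frac72}q_j^{\frac12}.
\]
At least one of $k_2,k_3$ is nonzero. For the terms with a single factor $T_\kappa$ we can thus use $\|Aw_{\ne}\|\lesssim T_\kappa^{\frac12}D^{\frac12}$. The total contribution is $O(\nu^{N-6-\frac23}T_\kappa^2E^{\frac12}D)$.

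\textbf{Terms of $NL$ containing $b_1$.} The set $\Sigma$ is invariant under $\zeta_2\leftrightarrow\zeta_3$. These terms therefore combine to
\[
i\int_\Sigma A_1^2\,b_1\cdot\big[(\zeta_1^t\cdot v_2)b_3-(\zeta_1^t\cdot b_3)v_2\big].
\]
The bracket has modulus $\lambda_1|v_2^xb_3^y-v_2^yb_3^x|\le\lambda_1(\sigma_2+\sigma_3)|v_2||b_3|$. So we have to bound
\[
\int_\Sigma r^{-N}P\ |Ab|_1\,|\lambda Av|_2\,|Ab|_3,\qquad P=\frac{\lambda_1}{\lambda_2}(\sigma_2+\sigma_3)\ell_2\ell_3\,\Theta^{-\one_{k_2k_3\ne0}}.
\]
By \eqref{eq:ell} and \eqref{eq:Sigma}, $\sigma\ell\lesssim1$ and $\ell_2\lesssim\lambda_2$. Hence
\[
P\lesssim\lambda_1+\one_{k_2k_3\ne0}\frac{\lambda_1\ell_3}{\lambda_2\Theta}.
\]
Let $k_2k_3\ne0$. If $r=\varrho_2$, then $\ell_3/\lambda_2\lesssim\jb t\sigma_2\lesssim r$. If $r=\varrho_3$, we use $\ell_3\lesssim T_\kappa$, $\lambda_1\lesssim\lambda_2+\jb tr$, $\jb t\lesssim T_\kappa\Theta$ and $\lambda_2^{-1}\le\tilde q_2^{\frac12}\lesssim r^3q_1^{\frac12}$. In all cases
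\[
P\lesssim r\lambda_1+T_\kappa\one_{k_3\ne0}+T_\kappa^2r^4q_1^{\frac12}.
\]
By \eqref{eq:D}, the contribution is $O(\nu^{N-6-\frac12}T_\kappa^2E^{\frac12}D)$. Together with Subsection \ref{sec:av}, this proves \eqref{eq:e3} and completes the proof of Proposition \ref{pro:err}.\qed

\section{Instability above the Threshold}\label{sec:inst}

\subsection{Echo chains: proof of Theorem \ref{thm:echo}}
In this subsection constants may depend on all parameters except $\kappa$, and $o(1)$ refers to $\kappa\to0$. We work on $[0,T]$ with $T=\kappa^{-\frac13}/|\ln\kappa|$, so that
\[
\kappa T^3=o(1),\qquad\kappa^{-\frac12}\lesssim T^{\frac85}.
\]
The potentials $U=(\psi,\phi)$ satisfy
\begin{align}\label{eq:U}
\begin{split}
\p_t\psi&=-(2\mu+\nu\lambda^2)\psi+i\alpha k\phi+F,\\
\p_t\phi&=-\kappa\lambda^2\phi+i\alpha k\psi+G,
\end{split}
\end{align}
where $F$ and $G$ are the Fourier transforms of $\Delta_t^{-1}(b\cdot\nabla_t\Delta_t\phi-v\cdot\nabla_t\Delta_t\psi)$ and $-\nabla_t\cdot(v\phi)$.

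\textbf{Step 1: a single frequency.} Let $\bar\lambda=\max(\lambda,1)$ and
\[
[U](\zeta)=\sup_t\big(\min(\lambda,1)|\psi|+|\phi|\big)+\one_{\lambda\ge1}\|\lambda\psi\|_{L^2_t}.
\]
The condition $\lambda<1$ means $k=0$ and $|\xi|<1$, so it does not depend on time. For arbitrary $F$ and $G$, solutions of \eqref{eq:U} satisfy
\begin{align}\label{eq:mode}
[U]\lesssim|U(0)|+\|F/\bar\lambda\|_{L^2_t}+\min\big(\|G\|_{L^1_t},\ \kappa^{-\frac12}\|G/\lambda\|_{L^2_t}\big),
\end{align}
with a constant depending only on $\nu$. For $\lambda<1$ this follows from Duhamel's formula for the heat equation. For $\lambda\ge1$ it follows from $\int\mu^2dt\le\pi$ and
\[
\tfrac12\p_t|U|^2+\tfrac\nu2\lambda^2|\psi|^2+\kappa\lambda^2|\phi|^2\le\tfrac2\nu\mu^2|\psi|^2+|F||\psi|+|G||\phi|.
\]
This argument applies on any time interval, and also for $\kappa=0$ with the $L^1_t$ norm of $G$.

Suppose that $G=0$, $k\ne0$ and $\lambda\lesssim T$. If $|s|\ge s_0\ge1$ on $[t,t']$, the second equation in \eqref{eq:U} gives
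\begin{align}\label{eq:freeze}
|\phi(t)-\phi(t')|\le\big(|\alpha|s_0^{-\frac12}+o(1)\big)[U].
\end{align}

\textbf{Step 2: the nonlinearity.} For $\Gamma\ge1$, let $X$ be the Banach space with norm
\[
\|U\|_X=\int\Gamma^{|k|}\jb\zeta^2[U](\zeta)\,d\zeta.
\]
We write \eqref{eq:U} as $U=U^{lin}+\cB(U,U)$, where $U^{lin}$ is the linear evolution of the data and $\cB$ is symmetric and bilinear. Let $\zeta=\zeta'+\zeta''$, and let primes denote evaluation at $\zeta'$ and $\zeta''$. A bound of the right-hand side of \eqref{eq:mode} by $C\int\min(\jb{\zeta'},\jb{\zeta''})^2[U'][U'']\,d\zeta'$ gives a bilinear operator on $X$ of norm $O(C)$, uniformly in $\Gamma$.

The integrand of $G/\lambda$ is bounded by $|v'||\phi''|$, and by $\sigma|v'||\phi''|$ if $k'=0$. Its $L^2_t$ norm is $O([U'][U''])$. So $G$ contributes $O(\kappa^{-\frac12})$ to $\|\cB\|$.

The velocity part of $F$ is a bounded multiplier applied to $v\otimes v$. We have $\sup_t|v|\lesssim T\jb\zeta[U]$ and $\|v\|_{L^2_t}\lesssim T^{\frac12}[U]$. Using the first bound on the lower frequency, we see that this part contributes $O(T^{\frac32})$.

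The magnetic part of $F$ equals $\frac12\int\mathfrak m\,\phi'\phi''\,d\zeta'$, with the symmetric symbol
\[
\mathfrak m=-\lambda^{-2}(k'\xi''-k''\xi')(\lambda''^2-\lambda'^2).
\]
Its two factors satisfy
\begin{align*}
k'\xi''-k''\xi'&=k'(\xi-kt)-k(\xi'-k't)=kk't+O(\jb{\zeta'}\lambda),\\
\lambda''^2-\lambda'^2&=\lambda^2-2\zeta^t\cdot(\zeta')^t=2k't(\xi-kt)+O(\jb{\zeta'}\lambda\bar\lambda).
\end{align*}
Since $\mu=-k(\xi-kt)/\lambda^2$, we conclude that
\begin{align}\label{eq:symbol}
\mathfrak m=2k'^2t^2\mu+O(T\jb{\zeta'}^2\bar\lambda).
\end{align}
Taking $\zeta'$ to be the lower frequency, the error contributes $O(T^{\frac32})$ and the main term $O(T^2)$. Thus $\|\cB\|\lesssim T^2$, and all parts other than the main term of \eqref{eq:symbol} have norm $O(T^{\frac85})$.

\textbf{Step 3: the strength of one echo.} For $k\ge1$, solve \eqref{eq:U} for $s\in\R$ with $\kappa=0$, $F=2\mu$, $G=0$ and $U(-\infty)=0$. By \eqref{eq:mode}, this solution $U_k$ exists and $[U_k]\lesssim k^{-1}$. As $\psi\in L^1_s$, the limit $I_k=\phi(+\infty)$ exists. We claim that
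\begin{align}\label{eq:Ik}
I_k\ne0\qquad\text{for }k\ge k_0=k_0(\alpha,\nu).
\end{align}
Indeed, $\tilde\phi=\phi+\frac{i\alpha}{\nu k\jb s^2}\psi$ satisfies
\[
\p_s\tilde\phi=-\frac{\alpha^2}{\nu\jb s^2}\phi+\frac{i\alpha(2\mu-4\mu\psi)}{\nu k\jb s^2}=-\frac{\alpha^2}{\nu\jb s^2}\tilde\phi+\frac{2i\alpha s}{\nu k\jb s^4}+O\Big(\frac1{k^2\jb s^2}\Big),
\]
uniformly in $k$. Therefore
\[
kI_k=\frac{2i\alpha}\nu\int_\R\frac s{\jb s^4}\exp\Big(-\frac{\alpha^2}\nu\big(\tfrac\pi2-\arctan s\big)\Big)ds+O(k^{-1}).
\]
The exponential is strictly increasing in $s$, so the integral is positive. This proves \eqref{eq:Ik}.

Decreasing $\vartheta$ only strengthens the theorem. We may thus assume $\vartheta\le1/(40k_0)$, and we fix $\Gamma=T^\vartheta$.

\textbf{Step 4: linearization around a wave.} Let $U_L$ be the linear solution with initial data
\[
\psi=0,\qquad\phi(\pm1,\xi)=\eps\one_{[R_0,R_0+1]}(\mp\xi),
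\]
and no other modes. Then $[U_L]\lesssim\eps$, and $s\ge R_0$ on its support. By \eqref{eq:freeze} we can fix $R_0=R_0(\alpha,\nu)$ so that $|\phi_L-\eps|\le\frac\eps2$ there. In particular,
\begin{align}\label{eq:mass}
\Big|\int\phi_L(T,\pm1,\xi)\,d\xi\Big|\approx\eps.
\end{align}
Let $S=T^{\frac13}$ and $\mathcal W=\{k\ne0,\ |s|\le S,\ t\ge10|k|S\}$. Define $\cK U$ as the solution of \eqref{eq:U} with zero data and
\[
F=2t^2\mu\,\one_{\mathcal W}\,(\phi_L*\phi),\qquad G=0.
\]
Outside $\mathcal W$, the $L^2_t$ norm of $t^2\mu/\bar\lambda$ is $O(T^2S^{-\frac32}+TS)=O(T^{\frac32})$. We apply Step 2, now with $\zeta'$ in \eqref{eq:symbol} the bounded frequency of $U_L$. This gives
\[
2\cB(U_L,\cdot)=\cK+\cE,\qquad\|\cE\|\lesssim\eps\Gamma T^{\frac85}.
\]
Bounded frequencies do not meet $\mathcal W$ for large $T$, so $\cK U_L=0$.

Write $\cK=\cK_\uparrow+\cK_\downarrow$, where $\cK_\uparrow$ raises $|k|$ by one and $\cK_\downarrow$ lowers it by one. Then $\|\cK_\downarrow\|\le C_2\eps T^2\Gamma^{-1}$ and $\|\cK_\uparrow\|\le C_2\eps T^2\Gamma$. We choose $\eps=\Gamma/(2C_2T^2)$ and obtain
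\[
\|\cK_\downarrow\|\le\tfrac12,\qquad\|\cK_\uparrow\|\le\Gamma^2,\qquad\|\cE\|\lesssim\Gamma^2T^{-\frac25},\qquad\|U_L\|_X\lesssim\Gamma^2T^{-2}.
\]
Next we show that $\cK_\uparrow\cK_\uparrow=\cK_\uparrow\cK_\downarrow=0$. Functions in the range of $\cK_\uparrow$ or $\cK_\downarrow$ have no $x$-average and vanish for $s<-S$. For $|k|=1$, the operator $\cK_\uparrow$ uses only the $x$-average of its argument. For $k\ge2$ and $(t,\zeta)\in\mathcal W$, it uses frequencies $(k-1,\xi-\xi')$ with $|\xi'|\le R_0+1$. At these frequencies
\[
s''=\frac{ks-t+\xi'}{k-1}<-S.
\]
The case $k\le-2$ is symmetric. From these two identities we get
\begin{align}\label{eq:res}
(1-\cK)^{-1}=\sum_{j\ge0}\cK_\downarrow^j(1+\cK_\uparrow),\qquad\|(1-\cK)^{-1}\|\lesssim\Gamma^2.
\end{align}

\textbf{Step 5: the nonlinear solution.} Fix an integer $M\ge N/\vartheta$ and set
\[
k_*=k_0+M,\qquad\eta=\tfrac12k_0T,\qquad\rho=T^{-\frac{11}5},\qquad a=\rho\,T^{-2}\Gamma^{-k_*}.
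\]
Let $U_H$ be the linear solution with initial data $\psi=0$ and $\phi(\pm k_*,\xi)=a\one_{[\eta,\eta+1]}(\pm\xi)$. Then $\|U_H\|_X\lesssim\rho$. The data of $U_L+U_H$ are real and smooth, and
\[
\|w_{in}\|_{H^N}\lesssim\eps+aT^{N+1}\lesssim T^{\vartheta-2}=o(\kappa^{\frac23-\vartheta}).
\]
The function $U_L+U$ solves the nonlinear problem with these data if
\[
U=U_*+(1-\cK)^{-1}\big(\cE U+\tfrac12\cE U_L+\cB(U,U)\big),\qquad U_*=(1-\cK)^{-1}U_H.
\]
On the ball $\|U-U_*\|_X\le\rho$ we have $\|U\|_X\lesssim\Gamma^2\rho$. There the last summand has norm $O(\Gamma^6T^{-\frac15}\rho)=o(\rho)$ and Lipschitz constant $O(\Gamma^4T^{-\frac15})=o(1)$. So there is a fixed point with
\begin{align}\label{eq:fix}
\|U-U_*\|_X\le\rho.
\end{align}
The corresponding $w$ lies in $L^\infty_tL^1_\zeta$. Mild solutions of the parabolic system \eqref{eq:vb} are unique in this class. Hence $w$ is the smooth solution, and in particular the latter exists on $[0,T]$.

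\textbf{Step 6: the chain.} By \eqref{eq:res}, the mode $k=k_0$ of $U_*$ equals that of
\[
\cK_\downarrow^{M+1}\cK_\uparrow U_H+\cK_\downarrow^MU_H.
\]
We consider only $k>0$. Each application of $\cK_\uparrow$ or $\cK_\downarrow$ increases $\int[\,\cdot\,]\,d\xi$ by at most a factor $C\eps T^2\approx\Gamma$. All frequencies involved satisfy $\xi=\eta+O(1)$.

In the first term, the output runs through the modes $k=k_*+1,k_*,\dots,k_0$. For each of them the window $|s|\le S$ lies in $[cT,T]$ and in $\mathcal W$. On this window $t=(1+o(1))\eta/k$, and the input mode $k\pm1$ has $|s''|\gtrsim T$. By \eqref{eq:freeze} we may replace $\phi_L$ on the window by its value at time $T$. Likewise we may replace the input by its value $\phi^\flat$ at time $0$ in the first step, and at time $T$ in the later steps.

We compare the response to the force $2\mu\one_{|s|\le S}$ with $U_k$ from Step 3. The difference solves \eqref{eq:U} with data $o(1)$, with $\|F/\lambda\|_{L^2_t}\lesssim S^{-\frac32}$ and with $\|G\|_{L^1_t}\lesssim\kappa T^3$. By \eqref{eq:mode} it is $o(1)$. Since $s\gtrsim T$ at time $T$, the output of the $j$-th step satisfies
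\[
\phi(T,k,\cdot)=\Big(\frac\eta k\Big)^2I_k\ \phi_L(T,\pm1,\cdot)*\phi^\flat+o(a\Gamma^j)\qquad\text{in }L^1_\xi.
\]
We integrate in $\xi$ and use \eqref{eq:Ik} and \eqref{eq:mass}. By induction, $|\int\phi(T,k,\xi)\,d\xi|\approx a\Gamma^j$ for $1\le j\le M+2$.

At the mode $k_0$ and $\xi=\eta+O(1)$, the term $\cK_\downarrow^MU_H$ has size $O(a\Gamma^M)$ in $L^1_\xi$. By \eqref{eq:fix}, so does $U-U_*$, because $\rho T^{-2}\Gamma^{-k_0}=a\Gamma^M$. The wave $U_L$ vanishes there. The full solution therefore satisfies
\[
\int_{|\xi-\eta|\le C}|\phi(T,k_0,\xi)|\,d\xi\gtrsim a\Gamma^{M+2}=T^{-\frac{21}5}\Gamma^{2-k_0}.
\]
On this interval $\lambda\approx|\xi|\approx T$. Hence $\|b(T)\|_{H^4}\gtrsim T^{\frac45}\Gamma^{-k_0}\ge T^{\frac12}$, and $T^{\frac12}\gg\kappa^{-\frac17}$ for small $\kappa$.\qed

\subsection{Transport by the mean flow: proof of Theorem \ref{thm:drift}}
In terms of $z^\pm$, system \eqref{eq:plin} reads $\p_tz^\pm=\pm i\alpha kz^\pm-\mu z^\mp+O(\nu\lambda^2|p|)$. Hence
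\[
\Big|\p_t\Big(e^{-i\alpha kt}\big(z^+-\tfrac\mu{2i\alpha k}z^-\big)\Big)\Big|\lesssim(\tilde q+\nu\lambda^2)|p|.
\]
Let $t_*=\tau\nu^{-\frac13}$ with $\tau\le1$, and let $|\xi|\le1$. Proposition \ref{pro:lin} shows that linear solutions satisfy
\begin{align}\label{eq:wave}
|z^+(t_*)-e^{i\alpha kt_*}z^+(0)|\le C\big(k^{-1}+k^2\tau^3+k^2\nu^{\frac23}\big)|p(0)|\le\tfrac14|p(0)|,
\end{align}
if we fix $k$ large, then $\tau$ small, and take $\nu$ small.

Choose $\varphi(y)$ with $\|\varphi\|=1$ and spectrum in $[-1,1]$. Choose a real $f\in C_c^\infty(\R)$ with $f(y)=y$ on an interval outside of which $\varphi$ has norm at most $\frac18$. Let $w_0$ have $x$-average $(fe_1,0)$. Let its $k$-th mode be given by $z^+=\varphi$ and $z^-=0$. Its mode $-k$ is fixed by reality, and it has no other modes.

We may assume that $\|w\|_{H^N}\le\Lambda^N\eps$ on $[0,t_*]$, since otherwise there is nothing to prove. Below, constants in $O(\cdot)$ may depend on $\Lambda$, and $o(\cdot)$ refers to $\nu\to0$. For $k_2\ne0$ we have
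\[
|\zeta_3^t\cdot w_2|=\lambda_2^{-1}|k_2\xi_3-k_3\xi_2||w_2|\lesssim\jb t^{-1}\jb{\zeta_2}^2\jb{\zeta_3}|w_2|.
\]
So all nonlinear terms in which $w_{\ne}$ is the transporting field are $O(\eps^2\jb t^{-1})$ in $H^{N-2}$. In particular,
\[
w_==(\eps fe_1,0)+O(\eps^2|\ln\nu|)\qquad\text{in }H^{N-2}.
\]
Moreover $\lambda^{-1}(\zeta^t)^\perp=e_1+O(\jb\xi\jb t^{-1})$ for our fixed $k>0$. Let $P(t,y)$ be the $k$-th mode of $p$, and let $\mathcal L(t,\xi)$ be the matrix in \eqref{eq:plin}. We obtain
\[
\p_tP=\mathcal L(t,-i\p_y)P-ik\eps fP+O(\eps^2\jb t^{-1}+\eps^3|\ln\nu|)\qquad\text{in }L^2.
\]
For $t\le\nu^{-\frac13}$ we have $\mathcal L(t,\xi)-\mathcal L(t,0)=O(\jb\xi^3\jb t^{-2})$. Multiplication by $e^{ik\eps tf}-1$ has norm $O(\eps t)$ on $L^2$ and on $H^3$. Therefore
\[
[e^{ik\eps tf},\mathcal L]P=O(\eps^2\jb t^{-1})\qquad\text{in }L^2.
\]
It follows that $e^{ik\eps tf}P$ solves \eqref{eq:plin} up to an error $O(\eps^2|\ln\nu|)=o(\eps)$ in $L^1(0,t_*;L^2)$.

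By Proposition \ref{pro:lin}, \eqref{eq:wave} and the choice of $f$, the $k$-th mode of $z^+(t_*)$ is within $(\frac12+o(1))\eps$ in $L^2$ of
\[
\eps\,e^{i\alpha kt_*}e^{-ik\Lambda\tau y}\varphi(y).
\]
This function has norm $\eps$ and spectrum in $|\xi+k\Lambda\tau|\le1$. For $\Lambda\ge2/\tau$ and small $\nu$ we conclude that $\|w(t_*)\|_{H^N}\ge c\Lambda^N\eps$, with $c$ independent of $\Lambda$.\qed

\appendix
\section{Properties of the Weights}\label{app}

\begin{lemma}\label{lem:w}
The weights of Section \ref{sec:nl} have the following properties.
\begin{enumerate}
\item[(i)] We have $\tilde q\le q\lesssim1$, and $q+\kappa\lambda^2\ge\kappa^{\frac13}$ for $k\ne0$. Moreover
\[
\int_0^tq\,d\tau\lesssim\big(\jb k+|\xi|/\jb t\big)^{-1}.
\]
In particular $m\approx1$.
\item[(ii)] $\tilde q(\zeta')\lesssim\jb{\zeta-\zeta'}^6q(\zeta)$ for all $\zeta,\zeta'$.
\item[(iii)] $d(k,\xi)\lesssim\jb{\xi-\xi'}^2d(k,\xi')$ and $\ell(k,\xi)\lesssim\jb{\xi-\xi'}\ell(k,\xi')$.
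\item[(iv)] $\sigma+|k\,\p_\xi\ln A|\lesssim\theta^{-1}+\nu^{-\frac13}d$ for $k\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $q=\sum_{j\ne0}q^{(j)}+q^\kappa$ according to the two sums in its definition.

(i) We have $q^{(k)}=\tilde q$ for $k\neq0$, and clearly $q\lesssim1$. The lower bound follows from $(1+x^2)^{-1}+x^2\ge1$. Integration over all times gives
\[
\int_\R q\,d\tau\lesssim\sum_{j\ne0}\jb{|k|-|j|}^{-4}|j|^{-1}+\jb k^{-1}\lesssim\jb k^{-1}.
\]
It remains to prove the bound $Ct/|\xi|$. If $|\xi|\ge2|j|t$, then $|j|\jb{\tau-\xi/j}^2\ge|\xi|$ for $\tau\le t$. If $|\xi|<2|j|t$, then $\int_\R|j|^{-1}\jb{\tau-\xi/j}^{-2}d\tau=\pi/|j|\le2\pi t/|\xi|$. We sum these bounds over $j$. The same distinction with $j=k$ applies to $q^\kappa$, because $\kappa^{\frac13}(1+\kappa^{\frac23}\xi^2/4)^{-1}\le|\xi|^{-1}$.

(ii) For $k'\ne0$, keep only the term $j=k'$ of $q(\zeta)$ and use $\jb{t-\xi/k'}\lesssim\jb{t-\xi'/k'}\jb{\xi-\xi'}$.

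(iii) The inequality $\jb{x+x'}\lesssim\jb x\jb{x'}$ gives the first claim for every term of $q$ and every entry of $\gamma$. The second follows from $\ell\ge1$ and $|\p_\xi\ell|\le T_\nu^{-1}\lesssim1$.

(iv) By \eqref{eq:beta} and $\nu\lesssim\theta^{-1}$,
\[
\sigma\le\nu+\min(\sigma,\nu^{-1}\sigma^2)\lesssim\theta^{-1}+\nu^{-\frac13}d.
\]
Next, $|k\p_\xi\ln\varrho|\le\theta^{-1}$ and $|k\p_\xi\ln\ell|\le s^{-1}\one_{s\ge T_\nu}\lesssim\sigma$. For $m$ we use $\p_\xi q^{(j)}=-j^{-1}\p_tq^{(j)}$. After integration in time, the boundary terms at $t=0$ cancel between $j$ and $-j$. They also cancel between the two terms of $q^\kappa$. Thus
\[
|k\p_\xi\ln m|\lesssim q^\kappa+\sum_{j\ne0}\frac{|k|}{|j|}q^{(j)}.
\]
The terms with $|j|\ge|k|/2$ sum to at most $2q$. The others sum to $O(\min(|k|q,|k|^{-3}))$, which is $O(\nu^{-\frac13}q+\nu)$.
\end{proof}

\end{document}
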